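\documentclass[11pt]{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{wide,labelindent=0pt,label={\upshape(\roman*)}}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\E}{\mathbf E}
\newcommand{\loc}{\mathrm{loc}}

\title{Sharp Schauder estimates and classical solutions\\ on infinite dimensional compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

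\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a bi-invariant Laplacian on a compact connected metrizable group, with heat kernel $\mu_t$. We study local distribution solutions of $LU=F$ when $F$ is H\"older continuous of order $\theta\in(0,1)$ for the intrinsic distance, and we give necessary and sufficient conditions for three forms of regularity. The Hessian is $\theta$-H\"older in Hilbert--Schmidt norm exactly when $t\log\mu_t(e)\to0$. The solutions are classical in every orthonormal frame exactly when $\int_0^1(t^\theta\log\mu_t(e))^{1/2}\,dt/t<\infty$. For $0<\lambda<\theta$, the Hessian is $(\theta-\lambda)$-H\"older in trace norm exactly when $\log\mu_t(e)=O(t^{-\lambda})$. The main tool is the Fisher information matrix of the heat kernel.
\end{abstract}

\tableofcontents

\section{Introduction}

If $\Delta u=f$ in an open subset of $\mathbb R^n$ and $f$ is H\"older continuous of order $\theta\in(0,1)$, Schauder's theorem says that the second derivatives of $u$ are H\"older continuous of the same order. In particular, $u$ is a classical solution. With infinitely many variables these are two separate questions. The equation now involves a series, which may diverge although each of its terms is regular.

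The model case is the torus $\mathbb T^\infty$ with $L=-\sum a_i\partial_i^2$. More generally, let $L=-\sum X_i^2$ be a bi-invariant Laplacian on a compact connected metrizable group $G$, and measure H\"older continuity with its intrinsic distance. Property (CK) means that the associated Gaussian measures $\mu_t$ have continuous densities. When it holds, put $M(t)=\log\mu_t(e)$. We use the following strengthenings of (CK), each of which is understood to include it:
\[
(\mathrm{CK}*)\ \ \lim_{t\to0}tM(t)=0,\qquad
(\mathrm{CK}\lambda)\ \ \sup_{0<t<1}t^\lambda M(t)<\infty,\qquad
(\mathrm D_\theta)\ \ \int_0^1\sqrt{t^\theta M(t)}\,\frac{dt}t<\infty .
\]
For instance, $a_i=i^{1/\lambda}$ gives $M(t)\asymp t^{-\lambda}$, and then $(\mathrm D_\theta)$ holds if and only if $\lambda<\theta$.

The closest earlier work is that of Bendikov, Chen and Saloff-Coste \cite[Section 6.4]{BCS}, which was motivated by \cite[Chapter 5]{B}. For $\theta$-H\"older data and under $(\mathrm{CK}\lambda)$, they prove that each $X_iX_jU$ is locally H\"older of any order less than $\frac{(1-\lambda)\theta-6\lambda}{1+3\lambda}$, provided that $\lambda<\frac\theta{6+\theta}$. They prove that $\sum X_i^2U$ converges, in a H\"older seminorm of smaller order, provided that $\lambda<\frac{\theta}{24+\theta}$. If $(\mathrm{CK}\lambda)$ holds for all $\lambda>0$, they reach every order less than $\theta$.

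We replace these sufficient conditions by characterizations. The notation is explained in Section~\ref{sec:setting}: $\cT_L'$ is the space of distributions used in \cite{BCS}, $\cS_2$ and $\cS_1$ are the Hilbert--Schmidt and trace classes, and a frame is an orthonormal basis of the Hilbert space spanned by the $X_i$. By a \emph{$\theta$-solution} we mean any $U\in\cT_L'$ such that $LU=F$ in some open set $\Omega$, with $F\in\cC^\theta_\loc(\Omega)$. We call it \emph{classical} if it is continuous in $\Omega$ and if, for every frame $(v_i)$, the derivatives $v_i^2U$ exist and are continuous in $\Omega$, with $-\sum_iv_i^2U=F$ at each point.

\begin{thm}\label{thm:main}
Let $L$ be any bi-invariant Laplacian on $G$ and let $0<\theta<1$.
\begin{enumerate}
\item Every $\theta$-solution is continuous in $\Omega$ and satisfies $\nabla^2U\in\cC^\theta_\loc(\Omega;\cS_2)$ if and only if $(\mathrm{CK}*)$ holds. In that case $U$ and $\nabla U$ are locally Lipschitz.
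\item Every $\theta$-solution is classical if and only if $(\mathrm D_\theta)$ holds. In that case $\nabla^2U$ is continuous with values in $\cS_1$, and $\sum|v_i^2U|$ converges locally uniformly for every frame.
\item Let $0<\lambda<\theta$. Every $\theta$-solution is continuous in $\Omega$ and satisfies $\nabla^2U\in\cC^{\theta-\lambda}_\loc(\Omega;\cS_1)$ if and only if $(\mathrm{CK}\lambda)$ holds. In that case $-\sum v_i^2U$ converges to $F$ in $\cC^\beta_\loc(\Omega)$ for every frame and every $0<\beta<\theta-\lambda$. This part also holds for $\theta=1$.
\end{enumerate}
\end{thm}

Thus the individual derivatives lose no regularity. For the series, the threshold is $\lambda<\theta$ and the loss is exactly $\lambda$. The necessity in (ii) concerns all frames, but Proposition~\ref{prop:torus} shows that the threshold and the loss are already optimal for the coordinate series on $\mathbb T^\infty$, summed in its natural order. We do not decide whether $(\mathrm D_1)$ is necessary for Lipschitz data. As in \cite{BCS}, bi-invariance is used throughout.

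The sufficient conditions are obtained without Riesz transforms. For the Hilbert--Schmidt estimate we adapt the semigroup method developed on Hilbert and Banach spaces by Cannarsa and Da Prato \cite{CD}, Priola and Zambotti \cite{PZ}, Da Prato \cite{DP}, and Lunardi and R\"ockner \cite{LR}. Trace class Hessians of potentials go back to Gross \cite{Gr}. Here the Hessian of $e^{-tL}f$ is an average of rank one operators, so its trace norm is controlled by the square root of the Fisher information of $\mu_t$. This is the source of the square root in $(\mathrm D_\theta)$. The passage from global to local solutions, and the necessity of $(\mathrm{CK}*)$, rest on the hypoellipticity theorem of Bendikov and Saloff-Coste \cite{BS2}.

Most of the work goes into the necessity of $(\mathrm D_\theta)$ and $(\mathrm{CK}\lambda)$, since $L$ need not have any product structure. We count the directions in which $\mu_t$ has not yet spread out, by means of the eigenvalues of its Fisher information matrix. The same matrix has recently been used in finite dimensional geometry \cite{CK,Ge,Ko}, and this interpretation of its eigenvalues appears in \cite{Ko}. We show that the count controls $M$, with constants independent of the dimension. A random sign argument, of the kind used in Orlicz's theorem on unconditional series in $L^1$, then turns $k$ such directions into a loss of $\sqrt k$.

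\section{The setting}\label{sec:setting}

We work in the framework of \cite[Section 2]{BCS}; see also \cite{BS1}. The group $G$ has normalized Haar measure $\nu$ and is the projective limit of compact connected Lie groups $G_\alpha=G/K_\alpha$, $\alpha=1,2,\dots$, with projections $\pi_\alpha$. The space $\cB(G)$ consists of the functions $\phi\circ\pi_\alpha$ with $\phi$ smooth, and $\cB_0(\Omega)$ consists of those supported in $\Omega$. A bi-invariant Laplacian is an operator $L$ such that $-L$ generates a symmetric, central, non-degenerate Gaussian convolution semigroup $(\mu_t)_{t>0}$. We write $H_tf=e^{-tL}f=f*\mu_t$.

One has $L=-\sum X_i^2$, where $(X_i)$ is a projective basis of the Lie algebra: for each $\alpha$, finitely many of the $d\pi_\alpha(X_i)$ form a basis of the Lie algebra of $G_\alpha$, and the others vanish. Declaring this basis orthonormal gives a bi-invariant Riemannian metric on $G_\alpha$, with distance $d_\alpha$, whose Laplacian is induced by $L$. Under (CK), the heat kernel of $G_\alpha$ is the average of $\mu_t$ over $K_\alpha$. Its logarithm at the identity, $M_\alpha(t)$, therefore satisfies
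\begin{equation}\label{eq:Malpha}
0\le M_\alpha(t)\le M(t),\qquad \lim_{\alpha\to\infty}M_\alpha(t)=M(t).
\end{equation}
Since $M$ is non-increasing, $(\mathrm D_\theta)$ implies $(\mathrm{CK}*)$ for $\theta\le1$.

Let $\cH$ be the Hilbert space with orthonormal basis $(X_i)$, and let $\cH_\alpha$ be the span of the $X_i$ with $d\pi_\alpha(X_i)\neq0$. Each $v\in\cH$ acts as differentiation along $s\mapsto x\exp(sv)$. A \emph{frame} is an orthonormal basis $(v_i)$ of $\cH$; for every frame, $L=-\sum v_i^2$ on $\cB(G)$. We regard $\nabla f=(X_if)$ as a vector in $\cH$ and $\nabla^2f=(X_iX_jf)$ as an operator on $\cH$. Also, $|\nabla^mf|^2=\sum(X_{i_1}\cdots X_{i_m}f)^2$.

\paragraph{H\"older spaces.}
The intrinsic distance, which is bi-invariant and may be infinite, is
\[
d(x,y)=\sup\{|f(x)-f(y)|: f\in\cB(G),\ |\nabla f|\le1\}.
\]
For $0<\theta\le1$ and $w$ with values in a Banach space, set $[w]_\theta=\sup_{x\ne y}\|w(x)-w(y)\|/d(x,y)^\theta$. The space $\cC^\theta$ consists of the \emph{continuous} $w$ with $\|w\|_\infty+[w]_\theta<\infty$, so $\theta=1$ means Lipschitz. The space $\cC^\theta_\loc(\Omega)$ is defined by the same condition on every compact subset of $\Omega$. We let $\cD^\theta$ be the Banach space of all $U\in\cC(G)$ with $LU\in\cC^\theta(G)$, the equation being tested against $\cB(G)$. Its norm is $\|U\|_\infty+\|LU\|_\infty+[LU]_\theta$.

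We have $d_\alpha(\pi_\alpha x,\pi_\alpha y)\le d(x,y)$. Conversely, each $z\in G_\alpha$ has a lift $\exp v$, $v\in\cH_\alpha$, with $d(e,\exp v)\le|v|=d_\alpha(e,z)$. Hence lifting a function from $G_\alpha$ to $G$ preserves $[\,\cdot\,]_\theta$. Averaging over $K_\alpha$ does not increase $[\,\cdot\,]_\theta$, and the averages of a continuous function converge to it uniformly.

\paragraph{Distributions.}
The space $\cT_L$ is the completion of $\cB(G)$ for the seminorms $\||\nabla^mL^nf|\|_\infty$, $m,n\ge0$. Its dual $\cT_L'$ contains the finite Borel measures and is stable under the $X_i$, which commute with $L$. Equations in $\Omega$ are tested against $\cB_0(\Omega)$. We need the following consequences of the main results of \cite{BS2}.

\begin{thm}[\cite{BS2}]\label{thm:hypo}
If $(\mathrm{CK}*)$ holds, every $W\in\cT_L'$ such that $LW$ is constant in an open set is represented there by a continuous function. Conversely, if every Borel measure solving $LW=0$ in an open set is represented there by a continuous function, then $(\mathrm{CK}*)$ holds.
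\end{thm}

\section{Dimension-free bounds for the heat semigroup}\label{sec:heat}

In Sections~\ref{sec:heat} and~\ref{sec:fisher} we work on one of the Lie groups $N=G_\alpha$ and drop the index $\alpha$. Integrals are taken against Haar measure. \emph{No constant depends on $N$.} Left-invariant vector fields are skew-adjoint and commute with $H_t$. If $D$ is a left-invariant differential operator and $g$ is smooth, then
\begin{equation}\label{eq:conv}
D(f*g)(x)=\int f(z)\,(Dg)(z^{-1}x)\,dz,\qquad\text{so}\qquad \sup_{\|f\|_\infty\le1}D(f*g)(e)=\|Dg\|_1 .
\end{equation}
For a tensor $c$ of order $m$ with Euclidean norm $|c|$, put $D_c=\sum c_{i_1\dots i_m}X_{i_1}\cdots X_{i_m}$.

\subsection{Iterated gradients}

The first lemma is a standard piece of the calculus of iterated gradients; see \cite{Le}.

\begin{lem}\label{lem:gamma}
For smooth $f$, $t>0$ and $m\ge1$,
\begin{gather}
(2t)^m|\nabla^mH_tf|^2\le m!\,H_t(f^2),\qquad \int\frac{(D_c\mu_t)^2}{\mu_t}\le\frac{m!\,|c|^2}{(2t)^m},\label{eq:reverse}\\
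\int f^2\mu_t-\Big(\int f\mu_t\Big)^2\le t\int|\nabla f|^2\mu_t+t\,\Big|\int(\nabla f)\mu_t\Big|^2.\label{eq:poincare}
\end{gather}
\end{lem}

\begin{proof}
Let $\phi(s)=H_s[(H_{t-s}f)^2]$. By commutation, $\phi^{(m)}(s)=2^mH_s|\nabla^mH_{t-s}f|^2\ge0$ for all $m$. Taylor's formula gives $t^m\phi^{(m)}(0)\le m!\,\phi(t)$, which is the first inequality. The second follows from it by \eqref{eq:conv} and duality in $L^2(\mu_t)$. Since $\phi'$ is convex, $\phi(t)-\phi(0)\le\frac t2(\phi'(0)+\phi'(t))$. At $e$ this is \eqref{eq:poincare}.
\end{proof}

\begin{lem}\label{lem:smooth}
For bounded $w$ with values in a Banach space, and $0<\theta\le1$,
\[
[H_tw]_1\le t^{-1/2}\|w\|_\infty,\qquad [H_tw]_1\le2t^{(\theta-1)/2}[w]_\theta .
\]
\end{lem}

\begin{proof}
By duality we may take $w$ real valued. The first bound follows from \eqref{eq:reverse}. For the second, assume $[w]_\theta=1$, put $\rho=\sqrt t$, and let $w_1(x)=\inf_y\{w(y)+\rho^{\theta-1}d(x,y)\}$. Then $[H_tw_1]_1\le[w_1]_1\le\rho^{\theta-1}$. Also $0\le w-w_1\le\rho^\theta$, because $r^\theta\le\rho^\theta+\rho^{\theta-1}r$ for $r\ge0$. Apply the first bound to $w-w_1$.
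\end{proof}

\subsection{The Hessian in trace norm}

For a smooth positive probability density $g$, let $\Ent(g)=\int g\log g\ge0$, and define the Fisher information matrix by
\[
\langle J(g)v,v\rangle=\int\frac{(vg)^2}{g}.
\]
The map $(a,b)\mapsto a^2/b$ is convex. Hence $J$ is convex in $g$, and $J(H_sg)\le J(g)$. Integration by parts gives
\begin{equation}\label{eq:debruijn}
\frac d{ds}\Ent(H_sg)=-\tr J(H_sg).
\end{equation}
Set $J_t=J(\mu_t)$ and $\cI(t)=\tr J_t$. Both are non-increasing in $t$, and $0\le2tJ_t\le\mathrm{Id}$ by \eqref{eq:reverse}.

\begin{lem}\label{lem:hess}
We have $\cI(t)\le2M(t/2)/t$ and $\|L\mu_{2t}\|_1\le\cI(t)$. Moreover, at every point,
\[
\|\nabla^2H_tf\|_{\cS_2}\le(2t)^{-1/2}[f]_1,\qquad \|\nabla^2H_tf\|_{\cS_1}\le\cI(t)^{1/2}[f]_1 .
\]
\end{lem}

\begin{proof}
By \eqref{eq:debruijn} and monotonicity, $\frac t2\cI(t)\le\Ent(\mu_{t/2})\le M(t/2)$. The $\cS_2$ bound is \eqref{eq:reverse} with $m=1$, applied to each $X_jf$. Next, \eqref{eq:conv} gives
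\[
\nabla^2H_tf(x)=\int\nabla\mu_t(z^{-1}x)\otimes\nabla f(z)\,dz .
\]
Since $\|a\otimes b\|_{\cS_1}=|a||b|$ and $\int|\nabla\mu_t|\le\cI(t)^{1/2}$, the $\cS_1$ bound follows. Taking $f=\mu_t$ and the trace in this formula gives $\|L\mu_{2t}\|_1\le(\int|\nabla\mu_t|)^2\le\cI(t)$.
\end{proof}

\section{Fisher information and the heat kernel on the diagonal}\label{sec:fisher}

We now bound $M$ from above by a count of directions. Put $t_j=2^{-j}$, $j\ge0$. For a non-negative sequence $a=(a_j)$, $0<\gamma<1$ and $q\in\{1,\infty\}$, write
\[
\|a\|_{\gamma,q}=\big\|\big(t_j^{\gamma/2}a_j^{1/2}\big)_{j\ge0}\big\|_{\ell^q}.
\]
The quantity $n(t)=2t\,\cI(t)\le\dim N$ serves as the dimension seen at time $t$. We write $n_j=n(t_j)$.

\subsection{The effective dimension}

\begin{lem}\label{lem:Mn}
$\|(M(t_j))\|_{\gamma,q}\le C_\gamma\big(M(1)^{1/2}+\|(n_j)\|_{\gamma,q}\big)$.
\end{lem}

\begin{proof}
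A bi-invariant metric has non-negative Ricci curvature. Wang's Harnack inequality \cite{W} therefore gives
\[
(H_tf(x))^2\le H_t(f^2)(y)\,e^{d(x,y)^2/2t}\qquad(f\ge0).
\]
Take $f=\mu_t$ and $x=e$. The function $\psi=H_t(\mu_t^2)/\mu_{2t}(e)$ is a probability density, and $M(2t)\le\log\psi(y)+d(e,y)^2/2t$. Integrate against $\mu_t$ and use $\int\mu_t\log\psi\le\Ent(\mu_t)$. We get
\[
M(2t)\le\Ent(\mu_t)+\frac{\sigma(t)}{2t},\qquad\text{where }\sigma(t)=\int d(e,\cdot)^2\mu_t .
\]
Integration by parts and the Cauchy--Schwarz inequality give $\sigma'\le2\sigma^{1/2}\cI^{1/2}$. Thus
\[
\sigma(t_j)^{1/2}\le\int_0^{t_j}\cI(s)^{1/2}ds\le\sum_{l>j}(t_ln_l)^{1/2}.
\]
By \eqref{eq:debruijn}, $\Ent(\mu_{t_j})\le M(1)+\sum_{l\le j}n_l$. Hence, for $j\ge1$,
\[
M(t_{j-1})^{1/2}\le M(1)^{1/2}+\sum_{l\le j}n_l^{1/2}+\sum_{l>j}2^{-(l-j)/2}n_l^{1/2}.
\]
Multiply by $t_j^{\gamma/2}$. The two sums become convolutions of $(t_l^{\gamma/2}n_l^{1/2})$ with the sequences $2^{-\gamma i/2}$ and $2^{-(1-\gamma)i/2}$, $i\ge0$. Both are summable.
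\end{proof}

At a given time, most of $n(t)$ could come from a large number of small eigenvalues. The next lemma shows that $n(t)$ is nevertheless controlled by the large eigenvalues at earlier times.

\begin{lem}\label{lem:riccati}
Let $0<\varepsilon<1$, and let $m(t)$ be the number of eigenvalues of $2tJ_t$ that are at least $\varepsilon$. Then
\[
n(t)\le\int_0^t\Big(\frac st\Big)^{1-\varepsilon}m(s)\,\frac{ds}s .
\]
\end{lem}

\begin{proof}
Let $h_j=X_j\mu_t/\mu_t$. Since $\mu_t$ and $X_j\mu_t$ both solve the heat equation,
\[
(\partial_t+L)(h_j^2\mu_t)=-2|\nabla h_j|^2\mu_t,\qquad\text{so}\qquad \cI'(t)=-2\sum_j\int|\nabla h_j|^2\mu_t .
\]
Also $\int h_j\mu_t=0$ and $\int(X_ih_j)\mu_t=-(J_t)_{ij}$. Applying \eqref{eq:poincare} to $h_j$ and summing over $j$ yields $\cI\le-\frac t2\cI'+t\tr(J_t^2)$. Equivalently,
\[
tn'(t)+n(t)\le\tr\big((2tJ_t)^2\big).
\]
The eigenvalues of $2tJ_t$ lie in $[0,1]$, so the right-hand side is at most $m(t)+\varepsilon n(t)$. Thus $(t^{1-\varepsilon}n)'\le t^{-\varepsilon}m$. Integrate from $0$, using $n\le\dim N$.
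\end{proof}

\subsection{Averaging in time}

Solving the Poisson equation involves an integration in time, and this could cause cancellations. We show that only logarithmically many directions are lost.

\begin{lem}\label{lem:average}
For each $t>0$ there is $r\in[0,t]$ with the following property. Let $g=\frac1t\int_t^{2t}\mu_{s+r}\,ds$, and let $k$ be the number of eigenvalues of $J(g)$ that are at least $\varepsilon/(32t)$. Then
\[
m(s)\le k+\frac{32}\varepsilon\log\big(1+n(t/2)\big)\qquad\text{for }4t\le s\le8t .
\]
\end{lem}

\begin{proof}
For $r\ge0$ write $g^r=\frac1t\int_t^{2t}\mu_{s+r}\,ds=H_rg^0$, and set
\[
\delta(r)=\frac1t\int_t^{2t}\Ent(\mu_{s+r})\,ds-\Ent(g^r),\qquad R(r)=\frac1t\int_t^{2t}J_{s+r}\,ds-J(g^r).
\]
By convexity, $\delta\ge0$ and $R\ge0$. By \eqref{eq:debruijn}, $\delta'=-\tr R$. So there is $r\in[0,t]$ with $\tr R(r)\le\delta(0)/t$.

To bound $\delta(0)$, let $\mu^*=\sup_{t\le s\le2t}\mu_s\le\mu_t+\int_t^{2t}|L\mu_s|\,ds$. Lemma~\ref{lem:hess} gives $\int\mu^*\le1+t\,\cI(t/2)=1+n(t/2)$. By Jensen's inequality,
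\[
\delta(0)=\frac1t\int_t^{2t}\!\!\int\mu_s\log\frac{\mu_s}{g^0}\,ds\le\int g^0\log\frac{\mu^*}{g^0}\le\log\big(1+n(t/2)\big).
\]

Now let $4t\le s\le8t$. Then $J(g^r)+R(r)\ge J_{3t}\ge J_s$. As a quadratic form, $J_s\ge\varepsilon/(16t)$ on a subspace of dimension $m(s)$. Likewise $R(r)\le\varepsilon/(32t)$ on a subspace of codimension at most $32\delta(0)/\varepsilon$. On the intersection, $J(g^r)\ge\varepsilon/(32t)$. The min-max principle concludes the proof.
\end{proof}

\begin{prop}\label{prop:directions}
Let $0<\gamma<1$. There are $r_j\in[0,t_j]$ and subspaces $E_j$ of the Lie algebra of $N$, of dimensions $k_j$, such that the densities $g_j=t_j^{-1}\int_{t_j}^{2t_j}\mu_{s+r_j}\,ds$ satisfy
\begin{equation}\label{eq:lower}
\|u^2g_j\|_1\ge c_\gamma t_j^{-1},\qquad \|u^3g_j\|_1\ge c_\gamma t_j^{-3/2}\qquad(u\in E_j,\ |u|=1),
\end{equation}
and such that, for $q\in\{1,\infty\}$,
\begin{equation}\label{eq:Mk}
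\|(M(t_j))\|_{\gamma,q}\le C_\gamma\big(1+M(1)^{1/2}+\|(k_j)\|_{\gamma,q}\big).
\end{equation}
\end{prop}

\begin{proof}
Take $\varepsilon=(1-\gamma)/2$ and apply Lemma~\ref{lem:average} with $t=t_j$. Let $E_j$ be the span of the $k_j$ eigenvectors counted there.

\medskip\noindent{\bf Step 1: proof of \eqref{eq:lower}.} Drop the index $j$, let $u\in E$ be a unit vector, and put $h=ug/g$. Then $\int h^2g\ge\varepsilon/(32t)$. Integration by parts gives $\int h^4g=\frac32\int h^2\,u^2g$. By the Cauchy--Schwarz inequality, convexity and \eqref{eq:reverse},
\[
\int h^4g\le\frac94\int\frac{(u^2g)^2}g\le\frac{9}{8t^2}.
\]
H\"older's inequality $\int h^2g\le(\int|h|g)^{2/3}(\int h^4g)^{1/3}$ now gives $\|ug\|_1\ge c_\gamma t^{-1/2}$. Also $\|ug\|_1\le t^{-1/2}$, by \eqref{eq:reverse}.

For smooth $\phi$, Taylor's formula along the flow of $u$ gives $\|u\phi\|_1\le\frac2\rho\|\phi\|_1+\frac\rho2\|u^2\phi\|_1$ for all $\rho>0$. This is Landau's inequality $\|u\phi\|_1^2\le4\|\phi\|_1\|u^2\phi\|_1$. Apply it to $\phi=g$, and then to $\phi=ug$.

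\medskip\noindent{\bf Step 2: proof of \eqref{eq:Mk}.} Since $[t_{l+1},t_l]=[4t_{l+3},8t_{l+3}]$, Lemmas~\ref{lem:riccati} and~\ref{lem:average} give
\[
n_j\le C_\gamma\sum_{l\ge j}2^{-(1-\varepsilon)(l-j)}\big(k_{l+3}+\log(1+n_{l+4})\big).
\]
Take square roots and multiply by $t_j^{\gamma/2}$. As $1-\varepsilon-\gamma>0$, we obtain
\[
\|(n_j)\|_{\gamma,q}\le C_\gamma\big(\|(k_j)\|_{\gamma,q}+\|(\log(1+n_j))\|_{\gamma,q}\big).
\]
For any $\kappa>0$ we have $\log(1+n)\le\kappa n+C_\kappa$. Moreover $\|(n_j)\|_{\gamma,q}<\infty$, because $n_j\le\dim N$. Choosing $\kappa$ small in terms of $\gamma$, we can absorb the last term and get $\|(n_j)\|_{\gamma,q}\le C_\gamma(1+\|(k_j)\|_{\gamma,q})$. Now apply Lemma~\ref{lem:Mn}.
\end{proof}

\section{Regularity of solutions}

We return to the group $G$. If $U$ and $LU$ are continuous, testing against $\cB(G)$ shows that
\begin{equation}\label{eq:rep}
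U=H_1U+\int_0^1H_t(LU)\,dt .
\end{equation}
Lemma~\ref{lem:smooth} extends to continuous real functions on $G$ by averaging over $K_\alpha$. Hence
\begin{equation}\label{eq:lip}
[U]_1\le\|U\|_\infty+2\|LU\|_\infty .
\end{equation}

\subsection{Regularity for global solutions}

\begin{thm}\label{thm:global}
Let $0<\theta\le1$ and $U\in\cD^\theta$.
\begin{enumerate}
\item If $\theta<1$, then $\nabla U$ is Lipschitz and $\|\nabla^2U\|_{\cC^\theta(G;\cS_2)}\le C_\theta\|U\|_{\cD^\theta}$. No assumption on $\mu_t$ is needed.
\item Under $(\mathrm D_\theta)$, $\nabla^2U\in\cC(G;\cS_1)$. For every frame, $\sum|v_i^2U|$ converges uniformly and $-\sum v_i^2U=LU$.
\item Under $(\mathrm{CK}\lambda)$ with $0<\lambda<\theta$, $\nabla^2U\in\cC^{\theta-\lambda}(G;\cS_1)$, and the series converges in $\cC^\beta$ for $0<\beta<\theta-\lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
For $f\in\cB(G)$ write $H_tf=H_{t/2}H_{t/2}f$. Lemmas~\ref{lem:smooth} and~\ref{lem:hess}, with \eqref{eq:Malpha}, give
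\begin{equation}\label{eq:key}
\sup_G\|\nabla^2H_tf\|_{\cS_p}\le\frac{C\,\omega_p(t)}t\min\big\{\|f\|_\infty,\ t^{\theta/2}[f]_\theta\big\},\qquad \omega_2=1,\quad\omega_1(t)=M(t/4)^{1/2}.
\end{equation}
Take $p=2$ in (i), and $p=1$ in (ii) and (iii). In each case $\omega_p(t)t^{\theta/2-1}$ is integrable on $(0,1)$.

Let $U_\alpha\in\cB(G)$ be obtained by averaging $H_{1/\alpha}U$ over $K_\alpha$, and let $F_\alpha=LU_\alpha$. Then $U_\alpha\to U$ and $F_\alpha\to LU$ uniformly, and $[F_\alpha]_\theta\le[LU]_\theta$. Apply \eqref{eq:rep} to $U_\alpha-U_{\alpha'}$. By \eqref{eq:key} and dominated convergence, $(\nabla^2U_\alpha)$ is Cauchy in $\cC(G;\cS_p)$. By \eqref{eq:lip}, $(\nabla U_\alpha)$ is Cauchy in $\cC(G;\cH)$. So $U$ has continuous first and second derivatives along $\cH$, given by these limits. The gradient is Lipschitz because the Hessians are uniformly bounded. When $p=1$, the identity $\tr\nabla^2U_\alpha=-F_\alpha$ passes to the limit.

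For the H\"older bounds, let $b=\theta$ in (i) and $b=\theta-\lambda$ in (iii), so that $0<b<1$. Put $W_t=\nabla^2H_tF_\alpha$. By \eqref{eq:key}, $\|W_t\|_{\cS_p}\le Ct^{b/2-1}[LU]_\theta$ for $t\le1$. Since $W_t=H_{t/2}W_{t/2}$, Lemma~\ref{lem:smooth} gives
\[
\int_0^1\|W_t(x)-W_t(y)\|_{\cS_p}\,dt\le C[LU]_\theta\int_0^\infty t^{b/2-1}\min\Big\{1,\frac{d(x,y)}{\sqrt t}\Big\}dt\le C'[LU]_\theta\,d(x,y)^b .
\]
In the same way, $\nabla^2H_1U_\alpha$ is bounded and Lipschitz, with norm at most $C\|U\|_\infty$. These bounds pass to the limit.

Finally, let $p=1$ and let $\Pi_n$ be the orthogonal projection onto the closed span of $\{v_i:i>n\}$. Then $\sum_{i>n}|v_i^2U|\le\|\Pi_n(\nabla^2U)\Pi_n\|_{\cS_1}$. This tends to $0$ uniformly, since the range of $\nabla^2U$ is compact in $\cS_1$. In case (iii), the tails $w_n=\tr(\Pi_n\nabla^2U)$ are bounded in $\cC^b$. They tend to $0$ in $\cC^\beta$ because $[w_n]_\beta\le(2\|w_n\|_\infty)^{1-\beta/b}[w_n]_b^{\beta/b}$.
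\end{proof}

\subsection{Necessity of the heat kernel conditions}

We use the following test functions.

\begin{lem}\label{lem:test}
Let each $f_j$ be a measurable function on some $G_\alpha$ with $|f_j|\le1$, let $s_j\ge t_j/2$, and set
\[
U_j=t_j^{\theta/2}\int_{s_j}^{s_j+t_j}H_sf_j\,ds .
\]
Then $\|U_j\|_{\cD^\theta}\le C$ for $0<\theta\le1$. If $\theta<1$, then $\|\sum_j\pm U_j\|_{\cD^\theta}\le C_\theta$ for every choice of signs, the sum converging uniformly.
\end{lem}

\begin{proof}
We have $|U_j|\le t_j$ and $LU_j=t_j^{\theta/2}(H_{s_j}f_j-H_{s_j+t_j}f_j)$. So $|LU_j|\le2t_j^{\theta/2}$ and, by Lemma~\ref{lem:smooth},
\[
|LU_j(x)-LU_j(y)|\le4t_j^{\theta/2}\min\{1,t_j^{-1/2}d(x,y)\}\le4d(x,y)^\theta .
\]
For $\theta<1$, the sum over $j$ of the middle expression is at most $C_\theta d(x,y)^\theta$.
\end{proof}

\begin{thm}\label{thm:converse}
Assume {\rm(CK)}.
\begin{enumerate}
\item Let $0<\theta<1$. If $(\mathrm D_\theta)$ fails, there are $U\in\cD^\theta$ and a frame $(v_i)$ such that $\sum v_i^2U(e)$ diverges. The frame can be chosen to be a projective basis with respect to a subsequence of $(K_\alpha)$.
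\item Let $0<\lambda<\theta\le1$. If $\nabla^2U\in\cC^{\theta-\lambda}(G;\cS_1)$ for every $U\in\cD^\theta$, then $(\mathrm{CK}\lambda)$ holds.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of \rm(i)]
Let $P(U)$ be the supremum of $\sum_v|v^2U(e)|$ over finite orthonormal families in $\cH$. This is the trace norm of the symmetric part of $\nabla^2U(e)$. By Theorem~\ref{thm:global}(i), $P$ is a supremum of continuous seminorms on $\cD^\theta$.

\medskip\noindent{\bf Step 1: if $P$ is finite on $\cD^\theta$, then $(\mathrm D_\theta)$ holds.} By uniform boundedness, $P(U)\le B\|U\|_{\cD^\theta}$ for some $B$. Fix $\alpha$, identify the Lie algebra of $G_\alpha$ with $\cH_\alpha$, and apply Proposition~\ref{prop:directions} with $\gamma=\theta$.

Choose successively orthonormal families $V_j\subset E_j$, each maximal subject to being orthogonal to $V_0,\dots,V_{j-1}$. Let $l_j=\#V_j$; only finitely many $l_j$ are non-zero. Maximality gives $k_j\le l_0+\dots+l_j$, hence $k_j^{1/2}\le\sum_{i\le j}l_i^{1/2}$ and
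\begin{equation}\label{eq:kl}
\|(k_j)\|_{\theta,1}\le C_\theta\|(l_j)\|_{\theta,1}.
\end{equation}
Let $\epsilon_v$ be independent random signs. The inequalities of Khintchine and Minkowski, with \eqref{eq:lower}, give
\[
\E\Big\|\sum_{v\in V_j}\epsilon_vv^2g_j\Big\|_1\ge c\Big\|\Big(\sum_{v\in V_j}(v^2g_j)^2\Big)^{1/2}\Big\|_1\ge c\Big(\sum_{v\in V_j}\|v^2g_j\|_1^2\Big)^{1/2}\ge c_\theta\,\frac{l_j^{1/2}}{t_j}.
\]
By \eqref{eq:conv}, there is therefore $f_j$ with $|f_j|\le1$ such that $U_j=t_j^{1+\theta/2}f_j*g_j$ satisfies
\[
\sum_{v\in V_j}|v^2U_j(e)|\ge c_\theta t_j^{\theta/2}l_j^{1/2}.
\]
These functions have the form in Lemma~\ref{lem:test}, with $s_j=t_j+r_j$. Let $U=\sum_{j:\,l_j>0}\sigma_jU_j$, with independent random signs $\sigma_j$. By Jensen's inequality, $\E|v^2U(e)|\ge|v^2U_j(e)|$ for $v\in V_j$. Since $\bigcup_jV_j$ is orthonormal,
\[
C_\theta B\ge\E P(U)\ge\sum_j\sum_{v\in V_j}|v^2U_j(e)|\ge c_\theta\|(l_j)\|_{\theta,1}.
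\]
Combining this with \eqref{eq:kl} and \eqref{eq:Mk}, we find $\|(M_\alpha(t_j))\|_{\theta,1}\le C_\theta(1+M(1)^{1/2}+B)$. Let $\alpha\to\infty$. By \eqref{eq:Malpha} and Fatou's lemma, $\sum_j(t_j^\theta M(t_j))^{1/2}<\infty$. As $M$ is monotone, $(\mathrm D_\theta)$ follows.

\medskip\noindent{\bf Step 2: choice of the frame.} If $(\mathrm D_\theta)$ fails, Step 1 gives $U\in\cD^\theta$ such that the symmetric part $S$ of $\nabla^2U(e)$ is not of trace class. The compression of $S$ to $\cH_\alpha^\perp$ differs from $S$ by an operator of finite rank, so it is not of trace class either. We can thus choose $\alpha_1<\alpha_2<\cdots$ so that each compression of $S$ to $\cH_{\alpha_{i+1}}\ominus\cH_{\alpha_i}$ has trace norm at least $2$.

Start with an orthonormal basis of $\cH_{\alpha_1}$. Then list orthonormal eigenbases of these compressions, putting the non-negative eigenvalues first in each block. The resulting frame is a projective basis with respect to $(K_{\alpha_i})$. Each block contains a run of consecutive terms $v^2U(e)$ whose sum has modulus at least $1$, so the series diverges.
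\end{proof}

\begin{proof}[Proof of \rm(ii)]
Put $b=\theta-\lambda$. Uniform boundedness, used as above, gives $B$ such that
\[
[D_AU]_b\le B\|A\|_{\mathrm{op}}\|U\|_{\cD^\theta}
\]
for all $U\in\cD^\theta$ and all finite matrices $A$. Fix $\alpha$, apply Proposition~\ref{prop:directions} on $G_\alpha$ with $\gamma=\lambda$, fix $j$, and drop it from the notation.

For $|f|\le1$, let $U=t^{\theta/2}\int_{t/2+r}^{3t/2+r}H_sf\,ds$. Then $\|U\|_{\cD^\theta}\le C$ and $H_{t/2}U=t^{1+\theta/2}f*g$. Apply the second bound of Lemma~\ref{lem:smooth} to $D_AU$, with exponent $b$. For $v\in\cH_\alpha$ we get
\[
t^{1+\theta/2}|vD_A(f*g)(e)|\le CB\,t^{(b-1)/2}|v|\|A\|_{\mathrm{op}}.
\]
Let $u_1,\dots,u_k$ be an orthonormal basis of $E$, and put $T_{ipq}=t^{3/2}u_iu_pu_qg$. By \eqref{eq:conv} the last estimate gives the first of the following bounds, and \eqref{eq:reverse} gives the second:
\begin{equation}\label{eq:T}
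\Big\|\sum y_iA_{pq}T_{ipq}\Big\|_1\le B'|y|\|A\|_{\mathrm{op}},\qquad \Big\|\sum c_{ipq}T_{ipq}\Big\|_1\le|c| .
\end{equation}
Here $y\in\mathbb R^k$, $A$ is any $k\times k$ matrix, $c$ is any tensor, and $B'=CBt^{-\lambda/2}$.

Let $\xi_i$ and $\zeta_{pq}$ be independent standard Gaussian variables. At each point of $G_\alpha$, two applications of $\E|\sum\xi_ia_i|=\sqrt{2/\pi}\,|a|$, with Minkowski's inequality in between, give $\E|\sum\xi_i\zeta_{pq}T_{ipq}|\ge\frac2\pi|T|$. Since $\E|\xi|\le\sqrt k$ and $\E\|\zeta\|_{\mathrm{op}}\le2\sqrt k$, the first bound in \eqref{eq:T} yields
\[
\big\||T|\big\|_1\le\pi B'k .
\]
Now put $u=\sum\xi_iu_i$. The Wiener chaos decomposition reads
\[
t^{3/2}u^3g=Q+\sum_{i,p}\xi_p\,(T_{iip}+T_{ipi}+T_{pii}),
\]
where $Q$ lies in the third chaos and $\E Q^2\le6|T|^2$ pointwise. By the second bound in \eqref{eq:T}, the last sum has $L^1$ norm at most $3\sqrt k\,|\xi|$. Together with \eqref{eq:lower}, this gives
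\[
c_\lambda k^{3/2}\le c_\lambda\E|\xi|^3\le\E\|t^{3/2}u^3g\|_1\le\sqrt6\,\pi B'k+3k .
\]
Hence $t_j^{\lambda/2}k_j^{1/2}\le C_\lambda(1+B)$ for every $j$. By \eqref{eq:Mk} with $q=\infty$, the numbers $t_j^\lambda M_\alpha(t_j)$ are bounded uniformly in $j$ and $\alpha$. Let $\alpha\to\infty$ and use the monotonicity of $M$.
\end{proof}

\subsection{Regularity for local distribution solutions}

\begin{lem}\label{lem:local}
Assume $(\mathrm{CK}*)$ and let $0<\theta\le1$. Let $U$ be a $\theta$-solution in $\Omega$, and let $K\subset\Omega$ be compact. Then $U$ coincides near $K$ with an element of $\cD^\theta$.
\end{lem}

\begin{proof}
Choose $\eta\in\cB_0(\Omega)$ equal to $1$ on an open set $\Omega_0\supset K$, and let $f=\eta F$, extended by zero. Then $f\in\cC^\theta(G)$. Indeed, on the support of $\eta$ this is the product rule. If $x$ is in the support and $y$ is not, then $|f(x)-f(y)|=|F(x)||\eta(x)-\eta(y)|$.

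Under (CK), $H_1$ is compact on $L^2$ and bounded from $L^2$ to $L^\infty$, and the kernel of $L$ consists of the constants. So $V=\int_0^\infty H_t(f-\nu(f))\,dt$ converges uniformly. It belongs to $\cD^\theta$, with $LV=f-\nu(f)$.

Put $W=U-V$. In $\Omega_0$ we have $LW=\nu(f)$ and $LX_iW=LX_iX_jW=0$. By Theorem~\ref{thm:hypo}, the distributions $W$, $X_iW$ and $X_iX_jW$ are all continuous in $\Omega_0$. For $\varphi\in\cB_0(\Omega_0)$, and for $Z=W$ or $Z=X_jW$,
\[
L(\varphi Z)=\varphi LZ+ZL\varphi-2\sum_i(X_i\varphi)(X_iZ),
\]
where the sum is finite. The right-hand side is continuous, so $\varphi Z$ is Lipschitz by \eqref{eq:lip}. This holds for every $\varphi\in\cB_0(\Omega_0)$. The same formula with $Z=W$ then shows that $L(\varphi W)$ is Lipschitz, so $\varphi W\in\cD^\theta$. Take $\varphi=1$ near $K$. Then $V+\varphi W$ is the required function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
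Each of the three heat kernel conditions implies $(\mathrm{CK}*)$. Lemma~\ref{lem:local}, Theorem~\ref{thm:global} and \eqref{eq:lip} therefore give their sufficiency, as well as the additional assertions.

Conversely, each of the three regularity properties implies that a measure solving $LU=0$ in an open set is continuous there. By Theorem~\ref{thm:hypo}, $(\mathrm{CK}*)$ holds, and this proves (i). In particular (CK) holds. Every element of $\cD^\theta$ is a $\theta$-solution with $\Omega=G$, so Theorem~\ref{thm:converse} gives the necessity in (ii) and (iii).
\end{proof}

\subsection{The infinite-dimensional torus}

We finish with an example showing that nothing is gained, in general, by keeping to the coordinate frame and its natural order.

\begin{prop}\label{prop:torus}
Let $0<\lambda,\theta<1$. There is a non-decreasing sequence $a_i\asymp i^{1/\lambda}$ such that $L=-\sum a_i\partial_i^2$ satisfies $(\mathrm{CK}\lambda)$ on $\mathbb T^\infty$, and there is $U\in\cD^\theta$ with the following properties.
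\begin{enumerate}
\item If $\theta\le\lambda$, the series $\sum_ia_i\partial_i^2U(0)$ diverges.
\item If $\theta>\lambda$, the series $\sum_ia_i\partial_i^2U$ does not converge in $\cC^{\theta-\lambda}$, and its partial sums are unbounded in $\cC^\beta$ for $\theta-\lambda<\beta\le1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $p_j=\lceil2^{\lambda j}\rceil\ge2$ for $j\ge1$. Divide the indices into consecutive blocks. The $j$th block consists of one index $i_j$, followed by two intervals $I_j^+$ and $I_j^-$ of length $p_j$. Put $a_i=1/t_j$ on this block. Then $a_i\asymp i^{1/\lambda}$ and, for $t<1$,
\[
M(t)=\sum_j(2p_j+1)\log\sum_{k\in\mathbb Z}e^{-k^2t/t_j}\asymp t^{-\lambda}.
\]
Define
\[
\xi_j=p_j^{-1/2}\Big(\sum_{i\in I_j^+}\cos x_i-\sum_{i\in I_j^-}\cos x_i\Big),\qquad U_j=t_j^{\theta/2}\int_{t_j}^{2t_j}H_s\big(\cos x_{i_j}\sin\xi_j\big)\,ds .
\]
By Lemma~\ref{lem:test}, $U=\sum U_j\in\cD^\theta$. Since $U_j$ depends only on the $j$th block, the function $S_j=\sum_{i\in I_j^+}a_i\partial_i^2U$ can be computed from $U_j$ alone. It is the difference of two partial sums of the series.

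Write $p=p_j$ and $\tau=s/t_j\in[1,2]$. Let $\chi(\tau)=\E\exp(\mathrm ip^{-1/2}\cos b_\tau)$, where $b$ is the Brownian motion on the circle generated by $\partial^2$ and started at $0$. By independence of the coordinates,
\[
\sum_{i\in I_j^+}a_i\partial_i^2H_s(e^{\mathrm i\xi_j})(0)=\frac p{t_j}\,\frac{\chi'(\tau)}{\chi(\tau)}\,|\chi(\tau)|^{2p}.
\]
Here $\chi=1+O(p^{-1/2})$ and $\chi'=-\mathrm ip^{-1/2}e^{-\tau}+O(p^{-1})$. Moreover, with an independent copy $b'$ of $b$,
\[
|\chi|^2=\E\cos\big(p^{-1/2}(\cos b_\tau-\cos b'_\tau)\big)\ge1-1/p,
\]
so $|\chi|^{2p}\ge1/4$. Take imaginary parts, include the factor $H_s(\cos x_{i_j})=e^{-\tau}\cos x_{i_j}$, and integrate in $s$. For large $j$ we obtain
\[
S_j(0)\le-c\,t_j^{\theta/2}p_j^{1/2}\le-c\,t_j^{(\theta-\lambda)/2}.
\]
This proves (i). Translation by $\pi$ in the coordinate $x_{i_j}$ changes the sign of $S_j$ and moves points by a distance of at most $\pi t_j^{1/2}$. Hence $[S_j]_\beta\ge c\,t_j^{(\theta-\lambda-\beta)/2}$, which proves (ii).
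\end{proof}

\end{document}
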